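\documentclass[prb,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Heterogeneity before clustering in random constraint satisfaction problems:\\ a universal threshold and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been proposed that the clustering transition of a random constraint satisfaction problem has a precursor, at which the entropy of solution pairs stops being a concave function of their overlap. We prove that this scenario can fail for pairs, and that it holds very generally for larger groups of solutions. For random $K$-SAT and $K$-XORSAT with any $K\geq 3$, the entropy of $m$ solutions is concave for all $m$ below the constraint density $1/[K(K-1)]$. Just above this density it is non-concave for large $m$, while the solution space is still ergodic. The percolation point plays the same role for every constraint that remains satisfiable when any two of its spins are fixed, and a similar result holds at finite temperatures. We also construct a problem whose pair entropy stays strictly concave up to an arbitrarily large multiple of its clustering threshold.
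\end{abstract}

\maketitle

\section{Introduction}

Random constraint satisfaction problems (CSPs) are among the simplest systems in which a glass transition has a geometric description \cite{MM}. When the constraint density $\alpha$ passes a threshold $\alpha_d$, the typical solutions become scattered over exponentially many clusters \cite{KMRSZ}. This picture has been proved for $K$-XORSAT \cite{IKKM} and for $K$-SAT at large $K$ \cite{AC}. It is natural to ask whether the solution space shows any sign of the transition while it is still ergodic.

Zhou \cite{Zhou} proposed such a sign, building on Ref.~\onlinecite{ZM}: the entropy $s(q)$ of solution pairs with overlap $q$ should become non-concave at a density $\alpha_{cm}<\alpha_d$. The cavity method gave $\alpha_{cm}=3.75$ for $3$-SAT, against $\alpha_d=3.87$, and $\alpha_{cm}=0.6182$ for $3$-XORSAT, against $\alpha_d=0.818$. These calculations were extended to one step of replica symmetry breaking by Zhou and Wang \cite{ZW}. The scenario was suggested to be a general feature of diluted spin glasses, also at finite temperatures \cite{Zhou,Zhou2}. Coupled copies of a system are a standard probe of glasses \cite{FP,Mezard,ABR}, and overlaps among many solutions are used to prove algorithmic barriers \cite{GS}. We know of no published theorem that orders the two transitions for a general class of CSPs.

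In this paper we answer the general question in both directions. For a class of CSPs that contains $K$-SAT and $K$-XORSAT for every $K\geq3$, we prove that homogeneity breaks strictly before ergodicity, provided that the overlaps of sufficiently many solutions are examined. The limiting threshold is found exactly; for $3$-SAT it is $1/6$. We then exhibit a CSP in the same class for which two solutions are not enough. No cavity assumption is used in the proofs.

\section{Theory}

We consider $N$ vertices with spins $\sigma_i=\pm1$, and $M=\lfloor\alpha N\rfloor$ independent constraints. Fix a nonempty proper subset $P$ of $\{\pm1\}^K$, called the predicate. Constraint $a$ picks a uniformly random ordered list $\partial a$ of $K$ distinct vertices, and independent uniform signs $J_a^i$. Its energy $E_a$ is $0$ if $(J_a^i\sigma_i)_{i\in\partial a}\in P$ and $1$ otherwise. Let $E=\sum_aE_a$, and let $\mathcal S$ be the set of zero-energy configurations. We write w.h.p.\ for ``with probability tending to $1$ as $N\to\infty$''.

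An $m$-tuple of solutions has an overlap matrix $\mathbf q$ with entries $q_{rr'}=N^{-1}\sum_i\sigma_i^r\sigma_i^{r'}$. With one binding field for each pair, the partition function is
\begin{equation}
Z(\mathbf x)=\sum_{\vec\sigma^1,\dots,\vec\sigma^m\in\mathcal S}\exp\Bigl(N\sum_{r<r'}x_{rr'}q_{rr'}\Bigr).
\end{equation}
The case $m=2$ is that of Ref.~\onlinecite{Zhou}. Let $\mathcal N(\mathbf q)$ count the tuples with overlap matrix $\mathbf q$, and let $\mathcal N_\epsilon(\mathbf q)$ count those whose overlaps are all within $\epsilon$ of $\mathbf q$. At a temperature $T>0$ we instead count all tuples of configurations, with weights $\prod_re^{-E(\vec\sigma^r)/T}$.

A failure of concavity is a choice of attained matrices $\mathbf q^1,\mathbf q^2$ and of $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:het}
\ln\mathcal N_\epsilon\bigl(\lambda\mathbf q^1+(1-\lambda)\mathbf q^2\bigr)\leq\lambda\ln\mathcal N(\mathbf q^1)+(1-\lambda)\ln\mathcal N(\mathbf q^2)-\kappa N .
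\end{equation}
The window $\epsilon$ excludes mere parity effects. The system is \emph{$m$-heterogeneous} if, for some $\epsilon,\kappa>0$, such a choice exists w.h.p. It is \emph{$m$-homogeneous} if, for all $\epsilon,\kappa>0$, w.h.p.\ none exists. At $T=0$, let $\alpha_{cm}^{(m)}$ be the infimum of the $m$-heterogeneous densities. It is non-increasing in $m$, since one can append a copy of the first solution and reduce $\epsilon$.

By the G\"artner--Ellis theorem \cite{DZ}, if $N^{-1}\ln Z(\mathbf x)$ converges to an everywhere differentiable function $\phi$, then
\begin{equation}\label{eq:GE}
s(\mathbf q)\equiv\lim_{\epsilon\to0}\lim_{N\to\infty}\frac1N\ln\mathcal N_\epsilon(\mathbf q)=\inf_{\mathbf x}\,[\phi(\mathbf x)-\mathbf x\cdot\mathbf q],
\end{equation}
which is concave. Heterogeneity therefore forces a field-induced first-order transition in any limiting free entropy.

Join two solutions if they differ in at most $\epsilon N$ spins. We call $\mathcal S$ \emph{ergodic} if, for every $\epsilon>0$, this graph is w.h.p.\ connected. We call it \emph{clustered} if, for some $\epsilon>0$, w.h.p.\ all but a vanishing fraction of the solutions lie in components of size at most $e^{-\epsilon N}|\mathcal S|$. Let $\alpha_d$ be the infimum of the clustered densities.

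A predicate is \emph{$t$-free} if any values of any $t$ arguments extend to an element of $P$. The predicates of $K$-SAT, $K$-XORSAT and not-all-equal $K$-SAT are $(K-1)$-free. Write $P$ as a product of factors on disjoint sets of arguments, none of which splits further, and discard the arguments on which $P$ does not depend. Let $K_f$ be the sizes of the factors; each is $t$-free, so $K_f\geq t+1$. Define
\begin{equation}\label{eq:thresholds}
\alpha_p=\frac1{\sum_fK_f(K_f-1)},\qquad
\alpha_t=\inf_{0<z<1}\frac{-\ln(1-z)}{\sum_fK_f\Pr[\mathrm{Bin}(K_f-1,z)\geq t]} .
\end{equation}
Markov's inequality gives $\alpha_t\geq t\alpha_p$. Our results are the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $P$ be $t$-free with $t\geq2$, and let $T=0$. For $\alpha<\alpha_p$ the system is $m$-homogeneous for every $m$. For $\alpha_p<\alpha<\alpha_t$ the solution space is nonempty and ergodic, and it is $m$-heterogeneous for all large $m$. In particular}
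\[
\lim_{m\to\infty}\alpha_{cm}^{(m)}=\alpha_p<\alpha_t\leq\alpha_d .
\]

For $K$-SAT and $K$-XORSAT, $\alpha_p=1/[K(K-1)]$. For $K$-XORSAT, $\alpha_t$ with $t=K-1$ is the clustering threshold \cite{IKKM}, so Theorem 1 covers the whole ergodic phase apart from the point $\alpha_p$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $P$ be any predicate that depends on all of its $K\geq2$ arguments. For $\alpha<1/[K(K-1)]$ the system is $m$-homogeneous for every $m$ and every $T>0$. For any larger $\alpha$ and all large integers $g$, it is $g^2$-heterogeneous at $T=g$.}

\medskip\noindent\textbf{Theorem 3.} \emph{For every $R>1$ there are a $3$-free predicate and a density $\alpha_1>0$ with the following properties.
(i) For all $\alpha\leq R\alpha_1$ the pair entropy $s(q)$ exists and is strictly concave on $[-1,1]$, and the mean overlap $\overline q(x)=\phi'(x)$ has Lipschitz constant at most $3$.
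(ii) For $\alpha_1\leq\alpha\leq R\alpha_1$ the solution space is clustered.
Hence $\alpha_{cm}^{(2)}\geq R\,\alpha_d$.}

\medskip
We use three standard facts. First, w.h.p.\ statements may be proved with all argument slots filled by independent uniform vertices, because with probability bounded away from zero no constraint then repeats a vertex. Second, the factor graph converges locally to a Poisson tree; w.h.p.\ its degrees are $O(\ln N)$ and any $o(N)$ vertices meet $o(N)$ constraints. Third, for some $\epsilon_0>0$, w.h.p.
\begin{equation}\label{eq:sparse}
\text{every subgraph of the factor graph with $1\leq n\leq\epsilon_0N$ nodes has fewer than $6n/5$ edges.}
\end{equation}
Indeed, the expected number of violations with $n$ nodes is at most $[C(n/N)^{1/5}]^n$. Here and below $C$ is a constant that depends only on $P$ and $\alpha$.

\section{Application to random $K$-SAT, $K$-XORSAT and related problems}
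\label{sec:zero}

We prove Theorem 1. Each factor of a constraint is called a clause, and components and distances refer to the hypergraph of clauses. Its percolation threshold is $\alpha_p$.

\emph{Below percolation.} For $\alpha<\alpha_p$ all components have size $O(\ln N)$ w.h.p. Let $p^1,p^2$ be the uniform laws on the tuples with overlaps $\mathbf q^1,\mathbf q^2$. Let $p$ be the product, over components, of the marginals of $\lambda p^1+(1-\lambda)p^2$. It is supported on tuples of solutions. The Shannon entropy $H$ is subadditive and concave, so $H(p)\geq\lambda H(p^1)+(1-\lambda)H(p^2)$.

Under $p$ the overlaps have mean $\lambda\mathbf q^1+(1-\lambda)\mathbf q^2$ and variance $o(1)$. The left side of Eq.~(\ref{eq:het}) is therefore at least $H(p)-o(N)$, which proves homogeneity.

\emph{The ergodic range.} The next lemma adapts the leaf-removal analysis of XORSAT \cite{MRZ,IKKM}.

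\medskip\noindent\textbf{Lemma 1.} \emph{For $\alpha<\alpha_t$ the solution space is w.h.p.\ nonempty, and it is ergodic. For each $\delta>0$ there is $\kappa(\delta)>0$ such that the following holds w.h.p. Prescribe one allowed pattern on each of at least $\delta N$ clauses, in any way. With probability at least $1-e^{-\kappa(\delta)N}$, a uniformly random solution realizes the prescription on at least $\kappa(\delta)N$ vertex-disjoint clauses.}

\medskip\noindent\emph{Proof.} On a rooted tree, no vertex is called $0$-loose. A vertex is $(h+1)$-loose if each of its child clauses has at most $t-1$ children that are not $h$-loose. On the Poisson tree, the probability $z_h$ of not being $h$-loose obeys
\[
z_0=1,\qquad z_{h+1}=1-\exp\Bigl(-\alpha\sum_fK_f\Pr[\mathrm{Bin}(K_f-1,z_h)\geq t]\Bigr).
\]
For $\alpha<\alpha_t$ it tends to zero. Since $z_{h+1}\leq Cz_h^2$, it does so doubly exponentially.

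Any change in the spin of an $h$-loose vertex can be repaired within depth $h$ below it. In each child clause, keep the children that are not $(h-1)$-loose, use $t$-freeness to choose the others, and continue downwards.

Choose $h$, and then $L$, so that all but $\delta N/2$ clauses have two properties. Their neighborhood of radius $2h+2$ is a tree with at most $L$ nodes, and all their vertices are $h$-loose. Among the prescribed clauses we can then select $\delta N/(2L)$ such clauses at mutual distances above $2h+2$. Given the spins outside their balls of radius $h$, these balls are independent. By the repair property, each realizes its prescription with probability at least $2^{-L}$. A Chernoff bound gives the last assertion.

Now delete clauses in rounds. In each round, delete every clause that shares at most $t$ of its vertices with other remaining clauses. Say that it \emph{owns} its unshared vertices, and call the others its inputs. By induction, an $h$-loose vertex has lost all its child clauses after $h-1$ rounds. So the fraction of clauses that survive $h$ rounds is at most $Kz_h+o(1)$.

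The clauses that are never deleted thus number $o(N)$. Each has at least three shared vertices, and each shared vertex lies in at least two of them. By Eq.~(\ref{eq:sparse}) there are none. Assigning spins in the reverse order of deletion gives a solution.

For ergodicity, stop after $h$ rounds. On the Poisson tree the size of a ball of radius $h$ has second moment at most $C^h$. By the Cauchy--Schwarz inequality and the decay of $z_h$, we can choose $h$ so that w.h.p.\ at most $\epsilon N$ vertices are within distance $h$ of a surviving clause. List the vertices in groups. First comes the group of all vertices of surviving clauses, then each other unowned vertex separately, and then the owned groups in reverse order of deletion. Every input precedes the group it feeds.

Given solutions $\vec\sigma,\vec\sigma'$, fix for each deleted clause a rule that satisfies it for any inputs and that reproduces $\vec\sigma$ on the inputs of $\vec\sigma$. Let $\vec\sigma^{(k)}$ equal $\vec\sigma'$ on the first $k$ groups and $\vec\sigma$ on the later unowned groups, and let it follow the rules on the later owned groups. These are solutions leading from $\vec\sigma$ to $\vec\sigma'$. Step $k$ changes only spins within distance $h$ of group $k$, hence at most $\epsilon N$ spins. \hfill$\square$

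\medskip
We also need the robustness of the giant component. It is known for graphs \cite{LM}, and we include the usual sprinkling proof.

\medskip\noindent\textbf{Lemma 2.} \emph{For $\alpha>\alpha_p$ the largest component $\Gamma$ has $(\gamma+o(1))N$ vertices, with $\gamma>0$. For each $\eta>0$ there are $L$ and $\delta>0$ such that, w.h.p., at most $\eta N$ vertices outside $\Gamma$ lie in components with more than $L$ vertices, and after any $2\delta N$ clauses are deleted, one connected piece contains all but $\eta N$ vertices of $\Gamma$.}

\medskip\noindent\emph{Proof.} Let $\gamma(\alpha)$ be the survival probability of the Poisson tree, a continuous function. Fix $0<\eta'<\gamma/2$ and $\alpha''<\alpha'<\alpha$ with $\gamma(\alpha'')>\gamma-\eta'/4$. Resampling one constraint changes the number of vertices in components with at least $L$ vertices by at most $2KL$. At density $\alpha''$ this number thus exceeds $(\gamma-\eta'/2)N$, except with exponentially small probability.

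Add constraints up to density $\alpha'$. Suppose that no component then contains all but $\eta'N/2$ of those vertices. The original large components can then be split into two classes, each with at least $\eta'N/4$ vertices, that no new clause joins. This has probability at most $2^{N/L}(1-\eta'^2/16)^{(\alpha'-\alpha'')N}$, which is exponentially small for large $L$.

So at density $\alpha'$ some component has at least $(\gamma-\eta')N$ vertices, except with exponentially small probability. For small $\delta$, a union bound shows that at density $\alpha$ this remains true after deleting any $2\delta N$ constraints. On the other hand, by local convergence, at most $(\gamma+\eta')N$ vertices lie in components with more than $L$ vertices when $L$ is large. As $\eta'$ is arbitrary, the lemma follows. \hfill$\square$

\medskip
\emph{Rows and columns.} Take $m=g^2$ and arrange the solutions in a square, $\vec\sigma^{\mu\nu}$ with $1\leq\mu,\nu\leq g$. Vertex $i$ then carries a matrix $X_i=(\sigma_i^{\mu\nu})$. Label it R if $X_i^{\mu\nu}$ depends only on $\mu$. Otherwise label it C if $X_i^{\mu\nu}$ depends only on $\nu$, and call it a \emph{defect} in all remaining cases. Transposition exchanges rows and columns. We will show that the giant component breaks this symmetry spontaneously. Define
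\begin{align}
D(X)&=\sum_{\mu,\nu}\bigl(X^{\mu\nu}-X^{\mu1}-X^{1\nu}+X^{11}\bigr)^2,\\
\Psi(X)&=g^{-3}\sum_\mu\Bigl(\sum_\nu X^{\mu\nu}\Bigr)^2-g^{-3}\sum_\nu\Bigl(\sum_\mu X^{\mu\nu}\Bigr)^2 .
\end{align}
Both are quadratic, so their averages $\overline D,\overline\Psi$ over the vertices are affine functions of $\mathbf q$. Under transposition $D$ is even and $\Psi$ is odd, and $|\Psi|\leq1$.

If $D(X)=0$, then $X$ is a function of $\mu$ plus a function of $\nu$. One of the two is constant, since otherwise $X$ would take three values. Hence $D\geq1$ on defects, and $D=0$ elsewhere. With $\overline\sigma_i=g^{-1}\sum_\mu\sigma_i^{\mu\mu}$, we have $\Psi(X_i)=1-\overline\sigma_i^2$ for label R and $\Psi(X_i)=-(1-\overline\sigma_i^2)$ for label C.

Let $\mathcal X(d)$ be the set of tuples with $\overline D\leq d$, and $|\mathcal X(d)|$ its total weight. Its tuples have at most $dN$ defects. Call a clause \emph{mixed} if it contains both labels and no defect.

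\medskip\noindent\textbf{Lemma 3.} \emph{Let $\alpha>\alpha_p$, and let $\eta,\delta$ be as in Lemma 2. Fix $g$ and $T\geq0$. Suppose there is $d_0>0$ such that, w.h.p., for all $d\leq d_0$ the set $\mathcal X(d)$ is nonempty and all but a fraction $e^{-N}$ of its weight satisfies}
\[
\text{(a) at most $\delta N$ clauses are mixed,}\qquad\text{(b) }\sum_{i\in\Gamma}(1-\overline\sigma_i^2)\geq5\eta N .
\]
\emph{Then the system is $g^2$-heterogeneous.}

\medskip\noindent\emph{Proof.} Reduce $d_0$ so that any $d_0N$ vertices meet at most $\delta N$ clauses. Given (a) and (b), delete the mixed clauses and those containing a defect. The label is constant on the large piece provided by Lemma 2, so $|\sum_{i\in\Gamma}\Psi(X_i)|\geq3\eta N$.

Transposing all the matrices of one component is a weight-preserving bijection of $\mathcal X(d)$. The components therefore contribute to $\sum_i\Psi(X_i)$ with independent random signs. By Hoeffding's inequality, those with at most $L$ vertices contribute more than $\eta N$ in absolute value with probability at most $2e^{-\eta^2N/2L}$. The other components outside $\Gamma$ contribute at most $\eta N$. Thus, for some $\kappa>0$,
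\begin{equation}\label{eq:ssb}
\text{the tuples with $|\overline\Psi|<\eta$ carry at most a fraction $e^{-\kappa N}$ of }|\mathcal X(d)|,\qquad d\leq d_0 .
\end{equation}

The increasing function $N^{-1}\ln|\mathcal X(d)|$ has a bounded range. Divide $[0,d_0]$ into sufficiently many intervals of a fixed length $d_1$. For one of them, $|\mathcal X(d+d_1)|\leq e^{\kappa N/4}|\mathcal X(d)|$. Let $\mathbf q^1$ be the overlap matrix of largest weight in $\mathcal X(d)$, and let $\mathbf q^2$ be its image under the exchange of rows and columns. Then
\[
\mathcal N(\mathbf q^1)=\mathcal N(\mathbf q^2)\geq(N+1)^{-m^2}|\mathcal X(d)| .
\]
Their midpoint has $\overline D\leq d$ and $\overline\Psi=0$. For a small fixed $\epsilon$, every tuple in its window lies in $\mathcal X(d+d_1)$ and has $|\overline\Psi|<\eta$. By Eq.~(\ref{eq:ssb}) these tuples weigh at most $e^{-3\kappa N/4}|\mathcal X(d)|$. This gives Eq.~(\ref{eq:het}) with $\kappa/2$ in place of $\kappa$. \hfill$\square$

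\medskip
\emph{End of the proof of Theorem 1.} Let $\alpha_p<\alpha<\alpha_t$. The component $\Gamma$ has at least $\gamma N/2K$ clauses. Set $5\eta=\kappa(\gamma/2K)$, and take $\delta$ from Lemma 2. We first treat the diagonal $(\vec\sigma^{11},\dots,\vec\sigma^{gg})$ as $g$ independent uniform solutions.

Call a clause \emph{complete} if all its allowed patterns occur on the diagonal. Apply Lemma 1 with a union bound over the incomplete clauses and their missing patterns. More than $\delta N$ clauses are incomplete with probability at most $C^Ne^{-\kappa(\delta)gN}$.

Next fix any configuration, and prescribe on each clause of $\Gamma$ an allowed pattern different from its own. By Lemma 1, a uniform solution differs from that configuration on at least $5\eta N$ vertices of $\Gamma$, except with probability $e^{-5\eta N}$. Now $1-\overline\sigma_i^2$ equals $2/g^2$ times the number of ordered pairs of diagonal solutions that differ at $i$. If (b) fails, some diagonal solution is therefore closer than $5\eta N$ on $\Gamma$ to at least $g/2-1$ others. This has probability at most $g2^ge^{-5\eta(g/2-1)N}$.

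A complete clause cannot be mixed. If it were, $\vec\sigma^{\mu\nu}$ would combine the R part of the pattern of $\vec\sigma^{\mu\mu}$ with the C part of the pattern of $\vec\sigma^{\nu\nu}$. All these combinations would be allowed, and the factor would split into a product.

Finally, a tuple is determined by its diagonal, its labels and its defect matrices. For $d\leq1/m$, the number of tuples in $\mathcal X(d)$ that violate (a) or (b) is thus at most
\[
3^N2^N\bigl[C^Ne^{-\kappa(\delta)gN}+g2^ge^{-5\eta(g/2-1)N}\bigr]\,|\mathcal S|^g .
\]
For large $g$ this is below $e^{-N}|\mathcal S|^g$. The tuples in which all labels are R already number $|\mathcal S|^g$, so Lemma 3 applies. \hfill$\square$

\section{Application to finite temperatures}

We prove Theorem 2. Clauses are now whole constraints, so the percolation threshold is $1/[K(K-1)]$. Below it, the earlier proof of homogeneity applies with $H$ replaced by entropy minus energy over $T$, because the energy is a sum over components.

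Above it, we verify the hypotheses of Lemma 3 at $T=g$. Let $p_1$ and $Z_1$ be the Gibbs law and the partition function of one configuration at temperature $1$. The tuples with all labels R have total weight $Z_1^g$.

Replace each defect by the matrix of label R with the same diagonal. For small $d_0$, depending on $g$, this map changes weights by a factor at most $e^N$ and is at most $4^N$-to-one. It preserves any violation of (a) or (b). We may thus restrict attention to tuples without defects.

Sort these into classes. A class fixes the labels, the means $\overline\sigma_i$, and two histograms for each constraint: those of the diagonal patterns on its R vertices and on its C vertices. There are at most $(g+1)^{CN}$ classes. Let $p$ be the law of $\vec\sigma^{11}$ for a uniform member of one class. It is the product of a law on the R vertices and a law on the C vertices, and its means are $\overline\sigma_i$.

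Each member has $g^{-2}\sum_{\mu,\nu}E(\vec\sigma^{\mu\nu})=\langle E\rangle_p$. By exchangeability of the diagonal and subadditivity of entropy, the class has at most $e^{gH(p)}$ members. Its weight is therefore at most
\begin{equation}\label{eq:KL}
e^{g[H(p)-\langle E\rangle_p]}=Z_1^g\,e^{-g\,\mathrm{KL}(p\|p_1)},
\end{equation}
where $\mathrm{KL}$ is the relative entropy.

Take vertex sets of which no two meet a common constraint. Under $p_1$ they are independent given all other spins. By the chain rule, $\mathrm{KL}(p\|p_1)$ is at least the sum over the sets of the mean relative entropy between their conditional laws, given the other spins and the earlier sets. We use this twice.

For (b), choose $L$ so that $\Gamma$ has at least $\gamma N/2$ vertices of degree at most $L$. Select $\gamma N/(2KL)$ pairwise non-adjacent ones. Under $p_1$ their conditional means have absolute value at most $\tanh(L/2)$. Fix $\eta$ so small that, if (b) fails, at least half of them have $|\overline\sigma_i|\geq\tanh L$. By convexity of $\mathrm{KL}$, each of these contributes at least a positive constant.

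For (a), take $\delta$ from Lemma 2. If (a) fails, we can select a linear number of well separated mixed constraints whose neighborhoods are trees of bounded size. On such a constraint, the conditional law under $p$ is a product across the two labels. Under $p_1$ it is proportional to $\exp(-E_a+\sum_ib_i\sigma_i)$, with bounded fields $b_i$. This is never such a product, because the two-valued function $E_a$ depends on both groups of arguments and so cannot be additive in them. By compactness, each selected constraint contributes at least a positive constant.

In both cases $\mathrm{KL}(p\|p_1)\geq\kappa'N$, with $\kappa'>0$ independent of $g$. By Eq.~(\ref{eq:KL}), the violating tuples weigh at most $(4e)^N(g+1)^{CN}e^{-\kappa'gN}Z_1^g$. This is below $e^{-N}Z_1^g$ for large $g$, and Lemma 3 applies. \hfill$\square$

\medskip
These temperatures lie above any glass transition. Write $e^{-E_a/T}=e^{-1/T}+(1-e^{-1/T})\mathbf 1[E_a=0]$, and call $a$ active when the second term is chosen. Given the spins, constraints are active independently with probability at most $1-e^{-1/T}$. Given the active set, its components are independent. Correlations thus have finite range once $(1-e^{-1/T})\alpha K(K-1)<1$.

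\section{Application to a problem with hidden clusters}

We now prove Theorem 3. The idea is to let pairs under a binding field be drawn from dense but atypical regions, an effect familiar from the random subcube model and the perceptron \cite{MZ,Baldassi}.

\emph{The predicate.} Let $\ell\geq8$ be even, $n\geq n_0=2^{25}$ and $Q=2^n$. A \emph{block} of size $n$ evaluates $3n+1$ parity checks on disjoint groups of its arguments. The results form a word $(z,u,v,w)$, with $z\in\mathbb F_2$ and with $u,v,w\in\mathbb F_Q$ written in a fixed binary basis.

The $n+2$ \emph{light} checks, which give $z$, $u$ and the first bit $v_1$, have four arguments each. The other $2n-1$ checks are \emph{heavy} and have $\ell$ arguments each. A block thus has at most $3\ell n$ arguments. It accepts the words in
\begin{equation}\label{eq:block}
B=\{z=0,\ w=uv\}\ \cup\ \{z=1,\ u=0,\ v_1=0,\ v\neq0\}.
\end{equation}
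The two parts have $Q^2$ and $Q^2/2-Q$ elements. This is a variation on classical difference sets and perfect nonlinear maps \cite{McF}.

Let $F=\lceil24\ell^2e^\ell\rceil$ and $n_f=2^fn_0$. The predicate is the conjunction, on disjoint arguments, of $2^{F-f}$ blocks of size $n_f$ for each $f=1,\dots,F$. Spreading the constraints over many scales is an idea from irregular erasure codes \cite{Luby}. The predicate is $3$-free, since every check has at least four arguments. With $\rho=\alpha F2^Fn_0$, the formula has $\rho/(Fn_f)$ blocks of size $n_f$ per vertex. We prove (i) for $\rho\leq1/50$ and (ii) for
\begin{equation}\label{eq:range}
8(10+\ln\ell)/\ell\leq\rho\leq1/50 .
\end{equation}
Taking $\ell$ large then gives any ratio $R$.

\emph{Reduction to a ferromagnet.} The formula has $N_{\rm ch}\leq4\rho N\leq N/8$ checks. Let $\zeta$ be the mean of $N$ independent signs. A set of checks with $k$ slots in total sums to zero modulo $2$ with probability $\mathbb E\zeta^k$. The expected number of nonempty sets that sum to zero is therefore at most
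\[
\mathbb E(1+\zeta^4)^{N/8}-1\leq\tfrac N8\,(\mathbb E\zeta^8)^{1/2}\bigl(\mathbb Ee^{N\zeta^2/4}\bigr)^{1/2}=O(1/N).
\]
So w.h.p.\ the checks are linearly independent, and each list of words arises from exactly $2^{N-N_{\rm ch}}$ configurations. Putting $\tau_i=\sigma_i^1\sigma_i^2$, we get
\begin{equation}\label{eq:ferro}
Z(x)=2^{N-N_{\rm ch}}\sum_{\vec\tau}e^{x\sum_i\tau_i}\prod_{\text{blocks}}W,\qquad W=|B\cap(B+\Delta)|,
\end{equation}
where $\Delta=(z',u',v',w')$ lists the parities of $\vec\tau$ on the checks of the block.

If $z'=1$, each admissible $v$ in the second part of $B$ gives one pair of words with difference $\Delta$, in each order. Hence $W=Q-2$. If $z'=0$, pairs in the first part solve $u'v+v'u+u'v'=w'$. This has $Q$ solutions when $(u',v')\neq0$, and otherwise $Q^2$ or none according to whether $w'=0$. Pairs in the second part require $u'=0$ and $v_1'=0$. They number $Q(Q/2-1)$ if $v'=0$ and $Q(Q/2-2)$ otherwise.

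Let $\mathcal C_0\subset\mathcal C_1\subset\mathcal C_2\subset\mathcal C_3$ be the empty set, the check $z$, the light checks and all checks. Let $I_p$ indicate that $\Delta$ vanishes on $\mathcal C_p$. The counts above give
\begin{equation}\label{eq:W}
W=\sum_{p=0}^3A_pI_p,\qquad(A_0,A_1,A_2,A_3)=(Q-2,\ 2,\ Q^2/2-2Q,\ Q^2).
\end{equation}
The indicators are nested, so $\ln W$ is a constant plus a positive combination of them. Each is a polynomial in the $\tau_i$ with nonnegative coefficients. For $x\geq0$, Eq.~(\ref{eq:ferro}) is thus a ferromagnet.

By the Griffiths--Kelly--Sherman inequalities \cite{GKS}, its magnetizations increase with every coupling and field. As in Ref.~\onlinecite{DM}, $\langle\tau_i\rangle$ then lies between its values on a tree neighborhood with free and with $+$ boundary conditions. On the Poisson tree these values have monotone limits $y^-\leq y^+$ as the depth grows. We show that they coincide.

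\emph{Uniqueness.} Let $\theta=\tanh x$. Both limits solve the tree recursion
\begin{equation}\label{eq:rec}
y=\tanh\Bigl(x+\sum_b\operatorname{artanh}\hat y_b\Bigr),\qquad\hat y=Y_k'\sum_{p:\,k\in\mathcal C_p}\omega_p,\qquad\omega_p\propto A_p\prod_{k'\in\mathcal C_p}\frac{1+Y_{k'}}2 ,
\end{equation}
where $b$ runs over child blocks and $\sum_p\omega_p=1$. In a block, $k$ is the check containing the parent vertex, $Y_k'$ is the product of the other magnetizations in $k$, and $Y_k=0$. For $k'\neq k$, $Y_{k'}$ is the product of all the magnetizations in $k'$. All magnetizations are at least $\theta$, and
\[
0\leq\frac{\partial y}{\partial\hat y_b}=\frac{1-y^2}{1-\hat y_b^2}\leq1-\theta^2,
\]
because $y\geq(\theta+\hat y_b)/(1+\theta\hat y_b)$.

For a child $j$ in the check $k$, $\partial\hat y/\partial y_j$ lies between $0$ and $\sum_{p:\,k\in\mathcal C_p}\omega_p$. For a child $j$ in a check $k'\neq k$,
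\begin{equation}\label{eq:der}
\frac{\partial\hat y}{\partial y_j}=\frac{Y_k'Y_{k'}'}{1+Y_{k'}}\operatorname{Cov}_\omega\bigl(\mathbf 1[k\in\mathcal C_p],\mathbf 1[k'\in\mathcal C_p]\bigr)\geq0,
\end{equation}
where $Y_{k'}'$ is the product $Y_{k'}$ without $y_j$. The covariance is at most $\omega_3$ if $k$ or $k'$ is heavy, and at most $\omega_0+\omega_1$ if both are light. Comparing with $\omega_2$ and using Eq.~(\ref{eq:W}), we find
\begin{equation}\label{eq:omega}
\omega_3\leq4\prod_{k''\text{ heavy}}\frac{1+Y_{k''}}2,\qquad\omega_0+\omega_1\leq16(1+\theta^4)^{-n-1}\quad(k\text{ light}).
\end{equation}

A vertex occupies on average $c_f\leq3\ell\rho/F$ slots in blocks of size $n_f$, and at most $5\rho\leq0.1$ light slots. Its mean degree is below $\ell$, so it has no children with probability at least $e^{-\ell}$. Hence $\mathbb Ey^+\leq1-\xi$, with $\xi=e^{-\ell}(1-\theta)$. Evaluate the first bound in Eq.~(\ref{eq:omega}) at $y^+$ and omit the checks $k,k'$. At least $2n-3$ independent factors remain, so its mean is at most $4e^{-n\xi/2}$. The total effect of such terms is controlled by
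\begin{equation}\label{eq:Xi}
\Xi\equiv(1-\theta^2)\sum_fc_f\,(3\ell n_f)\,4e^{-n_f\xi/2}\leq\frac{72\ell^2e^\ell\rho}F\sum_fn_f\xi\,e^{-n_f\xi/2}\leq\frac14 .
\end{equation}
The last sum is at most $4$, because its $f$-th term is at most twice the integral of $e^{-s/2}$ over $[n_f\xi/2,n_f\xi]$, and these intervals do not overlap.

We next claim that $\mathbb Ey^+\leq2\theta$. This is trivial for $\theta\geq1/2$. For $\theta<1/2$, the inequality $y\leq\theta+\sum_b\hat y_b$ and Eq.~(\ref{eq:Xi}) give
\[
\mathbb Ey^+\leq\theta+\Bigl(0.1+4\sum_fc_fe^{-n_f\xi/2}\Bigr)\mathbb Ey^+\leq\theta+\tfrac12\mathbb Ey^+ .
\]
When $k$ and $k'$ are distinct light checks, $Y_k'Y_{k'}'$ is a product of six magnetizations, each bounded by its own independent copy of $y^+$. The bounds on these derivatives, summed over $j$, thus have mean at most
\[
4(n+1)\cdot16\,(2\theta)^6(1+\theta^4)^{-n-1}\leq4096\sqrt{2/n}\leq1 .
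\]
Here we bounded $(1+\theta^4)^{n+1}$ below by the geometric mean of $(n+1)\theta^4$ and $\binom{n+1}2\theta^8$. The three children in a light check $k$ add at most $3$.

Apply the mean value theorem to Eq.~(\ref{eq:rec}) between the two limits. Our bound on $\partial\hat y/\partial y_j$ involves only subtrees other than that of $j$, so it is independent of $y_j^+-y_j^-$. Therefore
\begin{equation}\label{eq:contract}
\mathbb E(y^+-y^-)\leq(0.1\times4+\Xi)\,\mathbb E(y^+-y^-)\leq0.65\,\mathbb E(y^+-y^-),
\end{equation}
and $y^+=y^-$ almost surely.

It follows that the mean overlap converges in probability to $\overline q(x)=\mathbb Ey$. This function is both an increasing and a decreasing limit of continuous functions, so it is continuous. Now repeat the estimate for two fields $x<x'$. The bounds above are continuous in $\theta$, and $\partial y/\partial x\leq1$. As $x'\downarrow x$ we get
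\[
\overline q(x')-\overline q(x)\leq x'-x+(0.65+o(1))\,[\overline q(x')-\overline q(x)] .
\]
So $\overline q$ has Lipschitz constant at most $3$ on $x\geq0$.

Every check has even size, so $Z(-x)=Z(x)$. Also $\overline q(0)=0$, since $\mathbb Ey^+\leq2\theta$. Thus $\phi(x)=\phi(0)+\int_0^x\overline q$ exists and is differentiable on the whole line, where $\phi(0)=2\lim N^{-1}\ln|\mathcal S|$ is explicit from the linear independence of the checks. By Eq.~(\ref{eq:GE}), $s(q)$ exists and $s(q)+q^2/6$ is concave on $[-1,1]$. By compactness of this interval, the system is $2$-homogeneous. This proves (i).

\emph{Clustering.} We use a core argument of the kind in Ref.~\onlinecite{AC}. When the checks are linearly independent, the words of a uniform solution $\vec\sigma$ are independent and uniform on their sets $B$, whatever the graph. Call a block \emph{good} if its word differs from every other word of $B$ in more than $n/10$ bits.

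By the counts leading to Eq.~(\ref{eq:W}), a fixed $\Delta\neq0$ takes a uniform word of the first part of $B$ into $B$ with probability at most $1/Q$. Such a word therefore fails to be good with probability at most $(40e)^{n/10}2^{-n}$. The first part holds over $2/3$ of $B$. So w.h.p.\ at least half of the blocks of each size are good, and we condition on which ones they are.

Given a vertex set $U$, a slot \emph{supports} the vertex occupying it if its block is good, no other slot of its check lies in $U$, and at most $n/20$ checks of the block meet $U$. Enlarging $U$ can only remove support. Starting from $U=\emptyset$, repeatedly add to $U$ a vertex with fewer than three supporting slots.

Suppose that $U$ reaches size $\eta N$, where $\eta=10^{-3}/\ell$. Then $\sum_bV_b\leq2\eta N$, where $V_b$ counts the supporting slots of block $b$ that are occupied by vertices of $U$. Fix such a set $U$ and a good block. The number of heavy checks with exactly one slot in $U$ is binomial, with mean at least $n\ell\eta$. More than $n/20$ checks meet $U$ with probability at most $(80e\ell\eta)^{n/20}\leq e^{-n/20}$. Hence
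\[
\mathbb Ee^{-V_b}\leq e^{-n\ell\eta/2}+e^{-n/20}\leq e^{-n\ell\eta/4}.
\]
The good blocks are independent, and their sizes sum to at least $\rho N/2$. A union bound over $U$ gives a probability of at most $\exp[\eta N(3+\ln(1/\eta)-\rho\ell/8)]$, which vanishes under Eq.~(\ref{eq:range}). So the process stops with $|U|<\eta N$. Call the complement of $U$ the core.

Let another solution differ from $\vec\sigma$ on a nonempty set $\mathcal V$ of core vertices. Take $i\in\mathcal V$ and a block that supports it. If $i$ were the only vertex of $\mathcal V$ in that block, the word of the block would change, but in at most $n/20+1$ bits. This is impossible for a good block.

Now choose three supporting blocks for each vertex of $\mathcal V$. Together with $\mathcal V$ they span a subgraph with at most $4|\mathcal V|$ nodes, in which vertices have degree at least $3$ and blocks have degree at least $2$. It has at least $6/5$ edges per node, so Eq.~(\ref{eq:sparse}) forces $|\mathcal V|>\epsilon_0N/4$.

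A chain of solutions starting at $\vec\sigma$, with steps of at most $\epsilon_0N/4$ flips, can therefore never change a core spin. The cluster of $\vec\sigma$ has at most $2^{\eta N}$ elements, whereas $|\mathcal S|\geq2^{7N/8}$. This proves (ii). \hfill$\square$

\section{Discussion}

Whether homogeneity breaks before ergodicity depends on how many solutions are compared. With two, there is no general law. The ratio $\alpha_{cm}^{(2)}/\alpha_d$ can be arbitrarily large, and the overlap susceptibility can stay below $3$ throughout the onset of clustering. The ordering found in Ref.~\onlinecite{Zhou} must therefore rely on particular properties of the constraints studied there.

With sufficiently many solutions, the ordering holds for every $2$-free predicate, including $3$-SAT, and the limiting threshold is the percolation point. Theorem 2 gives the many-replica form of the proposed finite-temperature phase diagram at every density above percolation. This universality also shows that a non-concave overlap entropy is not in itself a sign of glassiness.

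Our results leave several questions open. We have not located the two-solution threshold of $K$-SAT, and we make no claim that the many-solution transition produces the solution communities of Ref.~\onlinecite{ZM}. Our proof needs $m$ to grow as $\alpha$ approaches $\alpha_p$, and we do not know whether one fixed $m$ detects heterogeneity before clustering for all $2$-free predicates. Finally, the predicate of Theorem 3 has a very large arity, and it would be interesting to find a small one with the same behavior.

\begin{thebibliography}{99}
\bibitem{MM} M. M\'ezard and A. Montanari, \emph{Information, Physics, and Computation} (Oxford Univ. Press, 2009).
\bibitem{KMRSZ} F. Krzakala, A. Montanari, F. Ricci-Tersenghi, G. Semerjian, and L. Zdeborov\'a, Proc. Natl. Acad. Sci. USA \textbf{104}, 10318 (2007).
\bibitem{IKKM} M. Ibrahimi, Y. Kanoria, M. Kraning, and A. Montanari, Ann. Appl. Probab. \textbf{25}, 2743 (2015).
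\bibitem{AC} D. Achlioptas and A. Coja-Oghlan, in \emph{Proc. 49th IEEE FOCS} (2008), p. 793.
\bibitem{Zhou} H. Zhou, \emph{Criticality and heterogeneity in the solution space of random constraint satisfaction problems}, arXiv:0911.4328.
\bibitem{ZM} H. Zhou and H. Ma, Phys. Rev. E \textbf{80}, 066108 (2009).
\bibitem{ZW} H. Zhou and C. Wang, J. Stat. Mech. P10010 (2010), arXiv:1008.4227.
\bibitem{Zhou2} H. Zhou, \emph{Solution space heterogeneity of the random $K$-satisfiability problem: Theory and simulations}, arXiv:1001.2951.
\bibitem{FP} S. Franz and G. Parisi, Phys. Rev. Lett. \textbf{79}, 2486 (1997).
\bibitem{Mezard} M. M\'ezard, Physica A \textbf{265}, 352 (1999).
\bibitem{ABR} M. C. Angelini, L. Budzynski, and F. Ricci-Tersenghi, \emph{Interacting copies of random constraint satisfaction problems}, arXiv:2504.15158.
\bibitem{GS} D. Gamarnik and M. Sudan, Ann. Probab. \textbf{45}, 2353 (2017); M. Rahman and B. Vir\'ag, Ann. Probab. \textbf{45}, 1543 (2017).
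\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, 1998), Theorem 2.3.6.
\bibitem{MRZ} M. M\'ezard, F. Ricci-Tersenghi, and R. Zecchina, J. Stat. Phys. \textbf{111}, 505 (2003).
\bibitem{LM} M. J. Luczak and C. McDiarmid, Random Struct. Algorithms \textbf{18}, 31 (2001).
\bibitem{MZ} T. Mora and L. Zdeborov\'a, J. Stat. Phys. \textbf{131}, 1121 (2008).
\bibitem{Baldassi} C. Baldassi, A. Ingrosso, C. Lucibello, L. Saglietti, and R. Zecchina, Phys. Rev. Lett. \textbf{115}, 128101 (2015).
\bibitem{McF} R. L. McFarland, J. Combin. Theory A \textbf{15}, 1 (1973); K. Nyberg, in \emph{Advances in Cryptology, EUROCRYPT '91}, p. 378.
\bibitem{Luby} M. Luby, M. Mitzenmacher, M. A. Shokrollahi, and D. Spielman, IEEE Trans. Inf. Theory \textbf{47}, 569 (2001).
\bibitem{GKS} R. B. Griffiths, J. Math. Phys. \textbf{8}, 478 (1967); D. G. Kelly and S. Sherman, J. Math. Phys. \textbf{9}, 466 (1968).
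\bibitem{DM} A. Dembo and A. Montanari, Ann. Appl. Probab. \textbf{20}, 565 (2010).
\end{thebibliography}

\end{document}
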